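\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\nn}{\nonumber}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{\bf\Large The structure constant of Ising and Potts clusters\\ below their upper critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probability that three points belong to the same Fortuin-Kasteleyn cluster of the critical $Q$-state Potts model defines a universal structure constant $C$. In dimension $d=6-\epsilon$ it is known to leading order, and in the Lee-Yang limit to the next order. We derive a formula, valid to all orders in $\epsilon$, which gives $C$ as a one-dimensional integral built from the exponent $\eta$, considered as a function of the group invariants. No new Feynman integral is needed. We use it to obtain $C$ to four loops for general $Q$. For the Ising model, whose spins are Gaussian for $4<d<6$ while its clusters are not, we find $C^2=\frac12\epsilon+\frac7{16}\epsilon^2-0.49529\,\epsilon^3+1.45358\,\epsilon^4+\ca O(\epsilon^5)$. This adds three orders to the prediction of Wiese and Jacobsen, and corrects its normalization. The first three coefficients are confirmed by a direct calculation, and parts of the fourth by exact identities.
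\end{abstract}

\section{Introduction}
In the Fortuin-Kasteleyn (FK) representation \cite{FK} of the $Q$-state Potts model with coupling $J$, a set $\ca C$ of edges has weight
\begin{equation}
(\mathrm e^J-1)^{|\ca C|}\,Q^{||\ca C||},
\end{equation}
where $|\ca C|$ counts its edges and $||\ca C||$ its clusters. Write $\ca P(x,y)$ and $\ca P(x,y,z)$ for the probability that two or three points lie in one cluster. At a conformally invariant critical point, the ratio
\begin{equation}\label{C-def}
C:=\frac{\ca P(x,y,z)}{\sqrt{\ca P(x,y)\ca P(y,z)\ca P(z,x)}}
\end{equation}
tends to a universal number at large distances. It vanishes in mean-field theory. For the Ising model ($Q=2$) it is therefore a direct probe of the fact that the clusters have upper critical dimension six, while the spins have four. This fact was conjectured in \cite{CCMS}, observed numerically in \cite{FZD}, explained by field theory in \cite{WJ}, and proven for the one-arm exponent in \cite{EGPS}.

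The value of $C$ is known exactly in $d=2$ \cite{DV,PSVD}. In higher dimensions there are rigorous estimates up to multiplicative constants for the Ising model \cite{Scaling3d}. In $d=6-\epsilon$, Wiese and Jacobsen \cite{WJ} computed the leading order for all $Q$, and predicted $C=\sqrt\epsilon+\ca O(\epsilon^{3/2})$ for $Q=2$. For the Lee-Yang model, which is the limit $Q\to\infty$, the leading order is in \cite{CSVZ} and the next one is due to Gon\c calves \cite{Goncalves}; in $d=3$ its structure constant has been measured on the fuzzy sphere \cite{ACKTX,FDV}. Multi-loop methods for structure constants are being developed \cite{EFT}, but we know of no higher-order result for $C$. By contrast, the exponents of the cubic theory are known to three \cite{BKM}, four \cite{Gracey} and five loops \cite{BGKS,KP}.

In this work we show that the exponents already contain $C$. The perturbation series of a cubic theory depends on its symmetry through the group factor $T_2$ of the self-energy bubble, and the group factors $t_\G$ of the primitive vertex graphs. Let $\Delta=(d-2+\eta)/2$ be the dimension of the field. At fixed $d$ and $t_\G$, invert the dependence of $\Delta$ on $T_2$, and call the result $T_2(\Delta)$. Then, to all orders in $\epsilon$,
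\begin{equation}\label{master}
\boxed{\;C^2=\frac{3\,\Gamma(\frac d2)\,a(\Delta)^3}{a(\frac\Delta2)^3\,a(\frac{3\Delta-d}2)}\int_{d/3}^{\Delta}\frac{\rmd\Delta'}{a(\Delta')\,a(d-\Delta')}\;(\ca N-1)\frac1{T_2(\Delta')}\;}
\end{equation}
where
\begin{equation}\label{a-def}
a(\alpha):=\frac{\Gamma(\frac d2-\alpha)}{\Gamma(\alpha)},\qquad \ca N:=\sum_\G t_\G\frac{\partial}{\partial t_\G}.
\end{equation}
Thus $\eta$ at $n$ loops gives $C^2$ to order $\epsilon^n$. The four-loop functions of \cite{Gracey} yield \Eq{C-R} below for general $Q$. It starts as
\begin{equation}\label{C-Q}
C^2=\frac{2\epsilon}{10-3Q}+\frac{143Q^2-890Q+1460}{9(10-3Q)^3}\,\epsilon^2+\ca O(\epsilon^3).
\end{equation}
For the Ising model, with $\zeta_n:=\zeta(n)$, it reads
\begin{equation}\label{C-Ising}
C^2\Big|_{Q=2}=\frac\epsilon2+\frac{7\epsilon^2}{16}+\Big(\frac{13}{32}-\frac{3\zeta_3}4\Big)\epsilon^3+\Big(\frac{51}{256}-\frac{179\zeta_3}{96}-\frac{9\zeta_4}{16}+\frac{95\zeta_5}{24}\Big)\epsilon^4+\ca O(\epsilon^5).
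\end{equation}
The leading term is half of that in \cite{WJ}. The reason is a factor of $\sqrt Q$ between the normalized field correlator and the ratio \eq{C-def}, see section \ref{s:norm}.

Our starting point is the conformal skeleton expansion, or ``old bootstrap'' \cite{Polyakov,Migdal,PP,MS,MT}. It was combined with the $\epsilon$ expansion in \cite{Mack,Goncalves,LLR}, and with the $1/N$ expansion in \cite{VPH,Petkou}. We write its two equations as stationarity conditions for a single function. For the vertex this goes back to \cite{DDM}. Stationarity in $\Delta$ is the idea behind the extremization of the sphere free energy \cite{FTW,FT}. The new step is to differentiate with respect to the group factors, which eliminates all skeleton integrals.

The derivation is one of perturbative field theory. Like \cite{WJ}, we take the continuum limit to be the conformally invariant fixed point of the cubic theory. All results are statements about power series in $\epsilon$.

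The plan is as follows. Section \ref{s:group} fixes the normalization and the group factors. In section \ref{s:skeleton} we derive \Eq{master}, and in section \ref{s:four} we evaluate it to four loops. Section \ref{s:checks} contains independent checks, section \ref{s:num} numerical estimates, and section \ref{s:concl} our conclusions. Two appendices collect the Potts group factors and the renormalization-group (RG) input.

\section{Connectivities and group factors}\label{s:group}
\subsection{From spins to connectivities}\label{s:norm}
Take vectors $\vec e_\alpha\in\mathbb R^{Q-1}$, $\alpha=1,\dots,Q$, with $\vec e_\alpha\cdot\vec e_\beta=\delta_{\alpha\beta}-1/Q$. Set $\phi_i(x)=\sqrt Q\,e^i_\alpha$ if site $x$ is in state $\alpha$. Given the clusters, their states are independent and uniform, and $\phi$ has mean zero. A correlator of two or three fields is therefore non-zero only if all points are in one cluster:
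\begin{gather}
\langle\phi_i(x)\phi_j(y)\rangle=\delta_{ij}\,\ca P(x,y),\qquad
\langle\phi_i(x)\phi_j(y)\phi_k(z)\rangle=d_{ijk}\,\ca P(x,y,z),\\
d_{ijk}:=\sqrt Q\sum_\alpha e^i_\alpha e^j_\alpha e^k_\alpha .\label{d-def}
\end{gather}
After rescaling the field, and with $x_{ij}=|x_i-x_j|$, we have at the critical point
\begin{equation}\label{2and3}
\langle\phi_i(x_1)\phi_j(x_2)\rangle=\frac{\delta_{ij}}{x_{12}^{2\Delta}},\qquad
\langle\phi_i(x_1)\phi_j(x_2)\phi_k(x_3)\rangle=\frac{C\,d_{ijk}}{(x_{12}x_{23}x_{31})^{\Delta}},
\end{equation}
where $C$ is the ratio \eq{C-def}. Non-integer $Q$, as well as $Q=1$ and $Q=2$, are reached by continuation in $Q$.

The calculation in \cite{WJ} gives the coefficient of the tensor \eq{d-def} without the factor $\sqrt Q$. That coefficient is $\sqrt Q\,C$. It equals $C$ for percolation, and it tends to the Lee-Yang structure constant for $Q\to\infty$. For the Ising model it is $\sqrt2$ times the connectivity ratio.

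\subsection{Group factors}\label{s:factors}
The field theory is
\begin{equation}
\ca L=\frac12(\nabla\phi_i)^2+\frac{g_0}{3!}d_{ijk}\phi_i\phi_j\phi_k .
\end{equation}
As in \cite{BKM,Gracey}, the symmetry is such that every two-point graph is proportional to $\delta_{ij}$, and every three-point graph to $d_{ijk}$. Define $T_2$ by $d_{ikl}d_{jkl}=T_2\delta_{ij}$.

We call a cubic vacuum graph $\G$ with $2n\ge4$ vertices a {\em skeleton} if the only way to disconnect it by cutting at most three edges is to isolate one vertex. Removing any vertex of $\G$ leaves a primitive vertex graph with $n-1$ loops. Its group factor is $t_\G d_{ijk}$. The number $t_\G$ is the group factor of $\G$ divided by that of the two-vertex (theta) graph, so it does not depend on which vertex is removed. We use the names of \cite{Gracey}: $T_3$ for the tetrahedron, $T_5$ for $K_{3,3}$, $T_{71}$ for the cube, $T_{72}$ for the M\"obius ladder with eight vertices, and $T_{9i}$ at ten vertices. For the Potts model, with $y=Q-2$ (appendix \ref{a:flow}),
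\begin{equation}\label{T-Potts}
T_2=y,\quad T_3=y-1,\quad T_5=y^2-2y+2,\quad T_{71}=y^3-3y^2+5y-2,\quad T_{72}=T_{71}-1 .
\end{equation}
For the Lee-Yang model all group factors equal 1.

The group factor of any two- or three-point graph is a monomial in $T_2$ and the $t_\G$, found by shrinking self-energy and vertex subgraphs. Renormalization, the equation of motion, the short-distance expansion and the Ward identities are identities between graphs, and use only this multiplicativity. We may therefore treat $T_2$ and the $t_\G$ as {\em independent variables}, as is done in the RG functions of \cite{BKM,Gracey}. The values \eq{T-Potts} are inserted at the end.

\section{Skeleton expansion}\label{s:skeleton}
\subsection{Conformal integrals and amputation}
We set
\begin{equation}
h=\frac d2,\qquad \gamma=\frac\eta2=\Delta-h+1,\qquad \kappa=d-3\Delta=\frac\epsilon2-3\gamma,\qquad S_d=\frac{2\pi^h}{\Gamma(h)} .
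\end{equation}
Note that $a(h-\alpha)=1/a(\alpha)$. The Fourier transform of a power is
\begin{equation}\label{FT}
\int\rmd^dx\,\frac{\mathrm e^{ipx}}{|x|^{2\alpha}}=\pi^h\,2^{d-2\alpha}a(\alpha)\,p^{2\alpha-d}.
\end{equation}
Hence the inverse of the propagator $G(x)=|x|^{-2\Delta}$ is $|x|^{-2(d-\Delta)}/[\pi^da(\Delta)a(d-\Delta)]$.

Let $S_{\Delta_1\Delta_2\Delta_3}$ be the conformal three-point function of scalars with unit coefficient. By the star-triangle identity, amputating its third leg replaces $\Delta_3$ by $d-\Delta_3$ and gives a factor
\begin{equation}
\frac{a(\frac{\Delta_3+\Delta_1-\Delta_2}2)\,a(\frac{\Delta_3+\Delta_2-\Delta_1}2)}{\pi^h\,a(\Delta_3)} .
\end{equation}
Amputating all three legs gives a factor which we call $\pi^{-3h}\theta(\Delta_1,\Delta_2,\Delta_3)$. For equal dimensions, the three steps give the numerators $a(\frac\Delta2)^2$, $a(\frac{d-\Delta}2)a(-\frac\kappa2)$ and $a(\frac\Delta2)^2$. Therefore
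\begin{equation}\label{theta}
\theta:=\theta(\Delta,\Delta,\Delta)=\frac{a(\frac\Delta2)^3\,a(-\frac\kappa2)}{a(\Delta)^3},\qquad v:=C^2\theta .
\end{equation}
The variable $v$ is the natural coupling of the skeleton expansion.

Now assign a dimension $\Delta_\ell$ and a propagator $|x|^{-2\Delta_\ell}$ to each edge $\ell$ of a vacuum graph $\G$. On each vertex put the amputated three-point function of the three incident dimensions, divided by $\sqrt{\theta(\Delta_1,\Delta_2,\Delta_3)}$. Integrate over all points except the three belonging to one vertex. By conformal invariance the result is
\begin{equation}\label{W-def}
\pi^{-3h}\,(x_{12}x_{23}x_{31})^{-d}\;W_\G(\{\Delta_\ell\}).
\end{equation}
Holding a different vertex fixed is just another gauge fixing of the conformal group, and gives the same $W_\G$. The theta graph has $W=1$ for all dimensions. The integrals are defined by analytic continuation from the range in which they converge \cite{MT}. We will not need to evaluate them.

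\subsection{The Bethe-Salpeter kernel}
In the channel $(12)\to(34)$, the four-point function is the sum of three terms: the product $\langle12\rangle\langle34\rangle$, the exchange of one full propagator between two full vertices, and a remainder $M$. The latter satisfies
\begin{equation}\label{BS}
M=M_0+\ca KM,\qquad M_0=\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle ,
\end{equation}
where $\ca K$ is the two-particle irreducible kernel with two propagators attached. We only need the {\em vector channel}, in which the indices of the pair $(12)$ are proportional to $d_{ijk}$.

Since $\ca K$ commutes with conformal transformations, $d_{ijk}S_{\Delta\Delta z}(x_1,x_2,x_0)$ is an eigenfunction for every $z$. Call its eigenvalue $k(z)$. Amputating the leg $x_0$ commutes with $\ca K$, so
\begin{equation}\label{k-sym}
k(z)=k(d-z).
\end{equation}

Expand $\ca K$ in full propagators and full vertices, and close each graph with two vertices $S_{\Delta\Delta z}$ joined by an edge $\ell$ of dimension $z$. The result is a skeleton $\G$. Indeed, a forbidden cut through $\ell$ would make the kernel reducible, and one avoiding $\ell$ would enclose a self-energy or vertex subgraph. Conversely, every pair $(\G,\ell)$ arises in this way. Dividing by the theta graph, we obtain
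\begin{equation}\label{k-exp}
k(z)=\sum_\G\frac{4}{|{\rm Aut}\,\G|}\,t_\G\,v^{n-1}\sum_{\ell\in\G}W_\G\Big|_{\Delta_\ell=z,\ \text{all others}\,=\,\Delta}.
\end{equation}
Each of the $2n-2$ vertices of the kernel supplies a factor $\sqrt v$. The numerical factor is such that the single exchange, for which $\G$ is the tetrahedron, has weight $4\cdot6/24=1$.

Two features of \Eq{k-exp} matter: $T_2$ does not appear, and the weight does not depend on $\ell$. Write $W_\G(\Delta)$ for the value at equal dimensions, and define
\begin{equation}\label{Phi}
\Phi(v,\Delta):=-v+\sum_\G\frac{12}{|{\rm Aut}\,\G|}\,t_\G\,v^{n}\,W_\G(\Delta).
\end{equation}
The graph $\G$ has $3n$ edges, and $\sum_\ell\partial W_\G/\partial\Delta_\ell=\rmd W_\G/\rmd\Delta$ by the chain rule. Hence
\begin{equation}\label{k-Phi}
k(\Delta)-1=\partial_v\Phi,\qquad 3v\,k'(\Delta)=\partial_\Delta\Phi .
\end{equation}

\subsection{The two bootstrap equations}
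We claim that at the fixed point
\begin{equation}\label{boot}
k(\Delta)=1,\qquad T_2\,v\,k'(\Delta)=\frac{\Gamma(h)}{a(\Delta)\,a(d-\Delta)} .
\end{equation}
These are the vertex and propagator equations of \cite{Migdal,PP,MS}. Since the normalization is essential, we rederive them, using the cancellation of shadow terms as in \cite{Petkou,Goncalves}.

\medskip\noindent\underline{Derivation}: Put $x=x_1-x_2$ and $x'=x_3-x_4$, and let a total momentum $P$ flow between the two pairs. Project onto the vector channel, average over the direction of $x$, and keep the term of order $P^0$. We assume $\gamma\neq0$ and $\kappa\ne0$. The remaining cases follow by continuity, as all coefficients are rational in the group factors.

{\em The exchange term.} For $P\to0$, the three-point function with its third leg in momentum space is $C\,d_{ijk}$ times
\begin{equation}
|x|^{-\Delta}G(P)+s\,|x|^{d-3\Delta}+\dots,\qquad s=\pi^h\,a(\tfrac\Delta2)^2\,a(d-\Delta).
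\end{equation}
The first term comes from $|x_3|\gg|x|$. The second is the analytically continued integral over $x_3$ at $P=0$. The exchange is the product of two such functions divided by $G(P)\propto P^{2\Delta-d}$. Its index structure $d_{ijm}d_{klm}$ is $T_2$ times the projector on the vector channel. Its term of order $P^0$ is thus
\begin{equation}\label{exch}
T_2\,C^2s\left(|x|^{-\Delta}|x'|^{d-3\Delta}+|x|^{d-3\Delta}|x'|^{-\Delta}\right).
\end{equation}

{\em The remainder.} At $P=0$ and on even functions, $M_0$ acts as convolution with $2\,G*G$. By \Eq{FT} it maps $|x'|^{z+2\Delta-2d}$ to $m(z)|x|^{z-2\Delta}$, with
\begin{equation}
m(z)=\frac{2\pi^d\,a(\Delta)^2}{a(\Delta-\frac z2)\,a(\Delta-\frac{d-z}2)}=m(d-z).
\end{equation}
The power $|x|^{z-2\Delta}$ is the limit $x_0\to\infty$ of the eigenfunction $S_{\Delta\Delta z}$. So \Eq{BS} is solved by a Mellin transform,
\begin{equation}\label{Mellin}
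M=\frac1{S_d}\int_{h-i\infty}^{h+i\infty}\frac{\rmd z}{2\pi i}\,\frac{m(z)}{1-k(z)}\,|x|^{z-2\Delta}|x'|^{d-z-2\Delta}.
\end{equation}

{\em Cancellation.} By the operator product expansion, a term $|x|^{z-2\Delta}$ can occur for $|x|\ll|x'|$ only if there is a scalar operator of dimension $z$ in the vector channel. The second term of \Eq{exch} would require $z=d-\Delta\approx4$. The only candidate is $d_{ijk}\phi_j\phi_k$. By the equation of motion this operator is proportional to $\nabla^2\phi_i$, whose dimension is $\Delta+2=d-\Delta+2\gamma$. The term must therefore cancel against a pole of \Eq{Mellin} at $z=d-\Delta$.

As $m$ is regular there, we need $k(d-\Delta)=1$. Closing the contour to the right, the residues cancel if
\begin{equation}
T_2\,C^2s+\frac{m(d-\Delta)}{S_d\,k'(d-\Delta)}=0 .
\end{equation}
Now use \Eq{k-sym}, the value $m(\Delta)=2\pi^da(\Delta)^2/[a(\frac\Delta2)a(-\frac\kappa2)]$, and \Eq{theta}. This gives \Eq{boot}.

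\subsection{Eliminating the skeleton integrals}
By \Eq{k-Phi}, the bootstrap equations read
\begin{equation}\label{stat}
\partial_v\Phi=0,\qquad \partial_\Delta\Phi=\frac{\omega(\Delta)}{T_2},\qquad \omega(\Delta):=\frac{3\,\Gamma(h)}{a(\Delta)\,a(d-\Delta)} .
\end{equation}
Fix $d$. The first equation does not contain $T_2$. It determines $v=v(\Delta)$ as a function of $\Delta$ and the $t_\G$. The second equation then gives the value $T_2(\Delta)$ for which the fixed point has dimension $\Delta$.

Let $\Phi_*(\Delta):=\Phi(v(\Delta),\Delta)$. Since $\Phi$ is stationary in $v$, first derivatives of $\Phi_*$ can be taken at fixed $v$. Moreover, $\Phi+v$ is linear and homogeneous in the $t_\G$ by \Eq{Phi}. Therefore
\begin{equation}
\partial_\Delta\Phi_*=\frac{\omega(\Delta)}{T_2(\Delta)},\qquad \ca N\Phi_*=\Phi_*+v .
\end{equation}
The derivatives $\partial_\Delta$ and $\ca N$ commute, so $\Phi_*$ can be eliminated:
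\begin{equation}\label{ODE}
\partial_\Delta v=\omega(\Delta)\,(\ca N-1)\frac1{T_2(\Delta)} .
\end{equation}
At $\Delta=d/3$ we have $\kappa=0$. There $\theta$ vanishes while $C^2$ stays finite, so $v=0$. Integrating \Eq{ODE} from this point and dividing by $\theta$ gives \Eq{master}.

Along the path $T_2$ becomes large. Perturbation theory remains controlled, because $T_2$ always multiplies the squared coupling, and this product is of order $\gamma$. The next section makes this explicit.

\section{The $6-\epsilon$ expansion to four loops}\label{s:four}
\subsection{A scheme-independent coupling}
Define
\begin{equation}
R:=\frac{12\gamma}{T_2}.
\end{equation}
At leading order this is the squared coupling $u=g^2/(4\pi)^3$. It has a finite limit for the Ising model, where $T_2=\gamma=0$. Appendix \ref{a:RG} lists $R(u)$ and $\kappa(u)$ at the fixed point, taken from \cite{Gracey}. Eliminating $u$ gives
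\begin{equation}\label{kappa-R}
\frac\epsilon2-\frac{T_2R}4=\kappa=K_1R+K_2R^2+K_3R^3+K_4R^4+\ca O(R^5),
\end{equation}
with
\begin{align}
K_1={}&-T_3,\qquad K_2=-\tfrac1{12}T_3^2-\tfrac1{72}T_2T_3-\tfrac12T_5,\nn\\
K_3={}&\tfrac{91}{72}T_3^3-\tfrac{169}{864}T_2T_3^2+\tfrac7{576}T_2^2T_3+(2\zeta_3-\tfrac{17}{12})T_3T_5-\tfrac{11}{144}T_2T_5-T_7,\nn\\
K_4={}&-(\tfrac{793}{1728}+\tfrac{\zeta_3}2)T_3^4+(\tfrac{1697}{2592}-\tfrac{\zeta_3}3)T_2T_3^3+(\tfrac{5\zeta_3}{72}-\tfrac{509}{5184})T_2^2T_3^2+(\tfrac{239}{41472}-\tfrac{\zeta_3}{216})T_2^3T_3\nn\\
&+(\tfrac{23}{36}+\tfrac{17\zeta_3}6-3\zeta_4)T_3^2T_5+(\tfrac{3\zeta_4}4-\tfrac{\zeta_3}{12}-\tfrac{109}{144})T_2T_3T_5+\tfrac{53}{10368}T_2^2T_5\nn\\
&+(\tfrac{5\zeta_3}4-\tfrac{43}{48})T_5^2+(\tfrac{50\zeta_5}3-\tfrac{20\zeta_3}3-\tfrac{11}2)T_3T_{71}+\tfrac12(11-\zeta_3+9\zeta_4)T_3T_{72}\nn\\
&-\tfrac7{24}T_2T_{71}+(\tfrac7{24}+\tfrac{\zeta_3}8-\tfrac{9\zeta_4}8)T_2T_{72}-T_9 .\label{Kn}
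\end{align}
The combinations $T_7$ and $T_9$ of primitive graphs are
\begin{align}
T_7={}&T_{71}+(3\zeta_3-1)T_{72},\nn\\
T_9={}&(1+10\zeta_3-10\zeta_5)T_{91}+25(\zeta_3-\zeta_5)T_{92}+5(10\zeta_5-7\zeta_3)T_{93}\nn\\
&+(3\zeta_3-1)T_{94}+\tfrac12(5\zeta_5-4\zeta_3)T_{99}.\label{T79}
\end{align}

\subsection{Inversion}
We need $1/T_2=R/(12\gamma)$ as a function of $\Delta$, that is, of $\kappa$ and $\gamma$. In \Eq{kappa-R} replace $T_2R$ by $12\gamma$, and introduce
\begin{equation}
\tau_5=\frac{T_5}{T_3^2},\qquad \tau_{7i}=-\frac{T_{7i}}{T_3^3},\qquad \tau_7=-\frac{T_7}{T_3^3},\qquad \tau_9=\frac{T_9}{T_3^4},\qquad \hat\zeta_3=\zeta_3+\tfrac34\epsilon\,\zeta_4 .
\end{equation}
Reverting the series gives
\begin{equation}\label{R-inv}
-T_3R=\kappa\rho_0+\kappa^2\tau_5\rho_5+\kappa^3\left(\tau_5^2\rho_{55}+\tau_{71}\rho_{71}+\tau_{72}\rho_{72}\right)+\kappa^4\left(\tfrac58\tau_5^3+\tfrac52\tau_5\tau_7+\tau_9\right),
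\end{equation}
up to terms of fifth order in $\kappa$ and $\gamma$, where
\begin{align}
\rho_0={}&1+\tfrac1{12}\kappa-\tfrac16\gamma+\tfrac{23}{18}\kappa^2+\tfrac{83}{36}\kappa\gamma+\tfrac{16}9\gamma^2+(\tfrac{427}{432}+\tfrac{\zeta_3}2)\kappa^3\nn\\
&+(\tfrac{1121}{144}-4\zeta_3)\kappa^2\gamma+(\tfrac{161}{12}-10\zeta_3)\kappa\gamma^2+(\tfrac{253}{27}-8\zeta_3)\gamma^3,\nn\\
\rho_5={}&\tfrac12+(2\hat\zeta_3-\tfrac54)\kappa+\tfrac23\gamma+(\tfrac{571}{288}-2\zeta_3)\kappa^2-(\tfrac{59}{18}+\tfrac{7\zeta_3}3)\kappa\gamma+\tfrac{109}{72}\gamma^2,\nn\\
\rho_{55}={}&\tfrac12+(\tfrac{15\zeta_3}4-\tfrac73)\kappa+\tfrac{17}{12}\gamma,\nn\\
\rho_{71}={}&1+(\tfrac{50\zeta_5}3-\tfrac{20\zeta_3}3-\tfrac{61}{12})\kappa+\tfrac{17}6\gamma,\nn\\
\rho_{72}={}&3\hat\zeta_3-1+(\tfrac{61}{12}+\tfrac{3\zeta_3}4)\kappa-(\tfrac{17}6+\tfrac{7\zeta_3}2)\gamma .
\end{align}
Consider the term of \Eq{R-inv} with the explicit prefactor $\kappa^{j+1}$, $j=0,\dots,3$. Its contribution to $R$ is homogeneous of degree $-j-1$ in the $t_\G$. On this term, $1-\ca N$ is multiplication by $j+2$.

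\subsection{The integral}
Write $\omega=-3\Gamma(h)\,\gamma\,w$, with
\begin{equation}
w(\Delta)=\frac{(1-\gamma)\,\Gamma(\Delta)\,\Gamma(d-\Delta)}{\Gamma(1-\gamma)\,\Gamma(1+\gamma)} .
\end{equation}
Parametrize the path by $\Delta'=\Delta+\delta$, with $\delta=(1-\xi)\kappa/3$ and $0\le\xi\le1$. Then $\kappa'=\kappa-3\delta=\xi\kappa$ and $\gamma'=\gamma+\delta$, while $\hat\zeta_3$ is constant. According to \Eq{master}, $-T_3C^2$ is obtained from the right-hand side of \Eq{R-inv} by replacing each $\rho$ by
\begin{equation}\label{c-def}
c=\Pi\,\bar\rho,\qquad \bar\rho:=(j+2)\int_0^1\rmd\xi\,\xi^{j+1}\,\frac{w(\Delta+\delta)}{w(\Delta)}\,\rho(\kappa-3\delta,\gamma+\delta),
\end{equation}
where
\begin{equation}
\Pi=\frac{a(\Delta)^3}{a(\frac\Delta2)^3}\,\frac{\Gamma(h)\,\Gamma(1-\frac\kappa2)}{\Gamma(h+\frac\kappa2)}\,\frac{w(\Delta)}6 .
\end{equation}
Expanding the $\Gamma$-functions to third order, Euler's constant and $\zeta_2$ cancel:
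\begin{align}
\Pi={}&1+\tfrac{11}{12}\kappa+\tfrac53\gamma+\tfrac{31}{48}\kappa^2+\tfrac{29}{24}\kappa\gamma+\tfrac{79}{192}\kappa^3+(\tfrac{3\zeta_3}2-\tfrac{43}{48})\kappa^2\gamma\nn\\
&+(8\zeta_3-\tfrac{163}{16})\kappa\gamma^2+(10\zeta_3-\tfrac{40}3)\gamma^3,\\
\frac{w(\Delta+\delta)}{w(\Delta)}={}&1-\left(\tfrac{11}6+\tfrac{13}{36}\kappa+\tfrac{40}9\gamma+\tfrac{35}{216}\kappa^2+\tfrac{143}{27}\kappa\gamma+\tfrac{421}{27}\gamma^2\right)\delta\nn\\
&+\tfrac12(\gamma-3\kappa)\delta^2+\tfrac53\delta^3+2\zeta_3(\kappa+3\gamma)(2\gamma+\delta)\delta .
\end{align}
The integral in \Eq{c-def} replaces $\delta^i$ by $(\kappa/3)^i\,i!\,(j+2)!/(i+j+2)!$. This gives
\begin{align}
\bar\rho_0={}&1-\tfrac16(\kappa+\gamma)+\tfrac{109}{144}\kappa^2+\tfrac{53}{36}\kappa\gamma+\tfrac{16}9\gamma^2+\tfrac{271}{432}\kappa^3\nn\\
&+(\tfrac{159}{32}-3\zeta_3)\kappa^2\gamma+(\tfrac{181}{18}-8\zeta_3)\kappa\gamma^2+(\tfrac{253}{27}-8\zeta_3)\gamma^3,\nn\\
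\bar\rho_5={}&\tfrac12+(\tfrac{3\hat\zeta_3}2-\tfrac{23}{24})\kappa+\tfrac23\gamma+(\tfrac{325}{288}-\tfrac{3\zeta_3}2)\kappa^2-(\tfrac{359}{144}+\tfrac{7\zeta_3}4)\kappa\gamma+\tfrac{109}{72}\gamma^2,\nn\\
\bar\rho_{55}={}&\tfrac12+(3\zeta_3-\tfrac{11}6)\kappa+\tfrac{17}{12}\gamma,\nn\\
\bar\rho_{71}={}&1+(\tfrac{40\zeta_5}3-\tfrac{16\zeta_3}3-4)\kappa+\tfrac{17}6\gamma,\nn\\
\bar\rho_{72}={}&3\hat\zeta_3-1+4\kappa-(\tfrac{17}6+\tfrac{7\zeta_3}2)\gamma .
\end{align}
Multiplying by $\Pi$, we arrive at
\begin{equation}\label{C-kappa}
-T_3C^2=\kappa c_0+\kappa^2\tau_5c_5+\kappa^3\left(\tau_5^2c_{55}+\tau_{71}c_{71}+\tau_{72}c_{72}\right)+\kappa^4\left(\tfrac58\tau_5^3+\tfrac52\tau_5\tau_7+\tau_9\right),
\end{equation}
with
\begin{align}
c_0={}&1+\tfrac34\kappa+\tfrac32\gamma+\tfrac54\kappa^2+\tfrac94\kappa\gamma+\tfrac32\gamma^2\nn\\
&+\tfrac{13}8\kappa^3+(\tfrac{51}8-\tfrac{3\zeta_3}2)\kappa^2\gamma+\tfrac{15}4\kappa\gamma^2+(2\zeta_3-1)\gamma^3,\nn\\
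c_5={}&\tfrac12+\tfrac12(3\hat\zeta_3-1)\kappa+\tfrac32\gamma+(\tfrac{55}{96}-\tfrac{\zeta_3}8)\kappa^2+(\tfrac{3\zeta_3}4-\tfrac{23}8)\kappa\gamma+\tfrac{21}8\gamma^2,\nn\\
c_{55}={}&\tfrac12+(3\zeta_3-\tfrac{11}8)\kappa+\tfrac94\gamma,\nn\\
c_{71}={}&1+(\tfrac{40\zeta_5}3-\tfrac{16\zeta_3}3-\tfrac{37}{12})\kappa+\tfrac92\gamma,\nn\\
c_{72}={}&3\hat\zeta_3-1+(\tfrac{37}{12}+\tfrac{11\zeta_3}4)\kappa+\tfrac32(\zeta_3-3)\gamma .\label{cs}
\end{align}

\subsection{The structure constant for general $Q$}
Insert \Eq{kappa-R} and $\gamma=T_2R/12$ into \Eq{C-kappa}. All negative powers of $T_3$ cancel, as they must in a perturbation series, and we find
\begin{align}
C^2={}&R+\left[\tfrac5{36}T_2-\tfrac23T_3\right]R^2+\left[(\tfrac1{12}-\tfrac{\zeta_3}2)T_5-\tfrac5{36}T_3^2-\tfrac1{432}T_2T_3\right]R^3\nn\\
&+\Big[(\tfrac{28}{27}+\tfrac{\zeta_3}2)T_3^3+(\tfrac{5\zeta_3}{24}-\tfrac{2881}{5184})T_2T_3^2+(\tfrac{143}{1296}-\tfrac{5\zeta_3}{72})T_2^2T_3+(\tfrac{5\zeta_3}{864}-\tfrac5{648})T_2^3\nn\\
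&\qquad+(\tfrac{2\zeta_3}3+\tfrac{3\zeta_4}4-\tfrac7{18})T_3T_5+(\tfrac{31}{216}-\tfrac{\zeta_3}{24}-\tfrac{3\zeta_4}{16})T_2T_5\nn\\
&\qquad+\tfrac23(1+2\zeta_3-5\zeta_5)T_{71}-\tfrac23(1+3\zeta_3)T_{72}\Big]R^4+\ca O(R^5).\label{C-R}
\end{align}
Together with \Eq{kappa-R}, which gives $R$ as a series in $\epsilon$, this is the four-loop structure constant. It holds for the Potts model at any $Q\neq10/3$, and for any other cubic theory of the type described in section \ref{s:factors}. Its first two orders are \Eq{C-Q}.

\subsection{Ising, percolation and Lee-Yang}
\paragraph{Ising.} Here $\gamma=0$, $\kappa=\epsilon/2$ and $T_3=-1$. From appendix \ref{a:flow},
\begin{equation}
\tau_5=2,\qquad\tau_{71}=-2,\qquad\tau_{72}=-3,\qquad\tau_7=1-9\zeta_3,\qquad\tau_9=\zeta_3+90\zeta_5-1 .
\end{equation}
\Eq{C-kappa} becomes
\begin{equation}
C^2=\kappa+\tfrac74\kappa^2+(\tfrac{13}4-6\zeta_3)\kappa^3+(\tfrac{51}{16}-\tfrac{179}6\zeta_3-9\zeta_4+\tfrac{190}3\zeta_5)\kappa^4+\ca O(\kappa^5),
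\end{equation}
which is \Eq{C-Ising}. It applies for $d>4$, where the quartic coupling of the spins is irrelevant \cite{WJ}.

\paragraph{Percolation.} At $Q=1$ one has $T_9=19\zeta_3+530\zeta_5-1$. With $\lambda=2\epsilon/7$, \Eq{kappa-R} gives
\begin{equation}
R=\lambda+\tfrac{103}{63}\lambda^2+(\tfrac{93619}{31752}-\tfrac{64\zeta_3}7)\lambda^3+(\tfrac{103309103}{16003008}-\tfrac{23672\zeta_3}{1323}-24\zeta_4+\tfrac{280\zeta_5}3)\lambda^4+\dots
\end{equation}
Inserting this into \Eq{C-R},
\begin{align}
C^2\Big|_{Q=1}={}&\frac{2\epsilon}7+\frac{713\epsilon^2}{3087}+\Big(\frac{213074}{1361367}-\frac{652\zeta_3}{2401}\Big)\epsilon^3\nn\\
&+\Big(\frac{216674215}{2401451388}-\frac{759523\zeta_3}{2117682}-\frac{489\zeta_4}{2401}+\frac{2080\zeta_5}{2401}\Big)\epsilon^4+\ca O(\epsilon^5)\nn\\
={}&0.28571\,\epsilon+0.23097\,\epsilon^2-0.16991\,\epsilon^3+0.33696\,\epsilon^4+\ca O(\epsilon^5).
\end{align}

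\paragraph{Lee-Yang.} Now $T_9=\zeta_3+\frac{35}2\zeta_5$. With $\lambda=-2\epsilon/3$,
\begin{equation}
R=\lambda-\tfrac{43}{54}\lambda^2+(\tfrac{8375}{11664}-\tfrac{4\zeta_3}3)\lambda^3-(\tfrac{3883409}{2519424}+\tfrac{179\zeta_3}{162}-\tfrac{3\zeta_4}2+\tfrac{10\zeta_5}9)\lambda^4+\dots,
\end{equation}
and
\begin{align}
C^2\Big|_{\rm LY}={}&-\frac{2\epsilon}3-\frac{143\epsilon^2}{243}+\Big(\frac{44\zeta_3}{81}-\frac{8752}{19683}\Big)\epsilon^3\nn\\
&+\Big(\frac{5443\zeta_3}{13122}+\frac{11\zeta_4}{27}-\frac{640\zeta_5}{729}-\frac{5434823}{12754584}\Big)\epsilon^4+\ca O(\epsilon^5)\nn\\
={}&-0.66667\,\epsilon-0.58848\,\epsilon^2+0.20832\,\epsilon^3-0.39688\,\epsilon^4+\ca O(\epsilon^5).
\end{align}
The first two terms agree with \cite{Goncalves}, where $d=6+\epsilon$.

\section{Checks}\label{s:checks}
\subsection{Direct calculation of $C^2$ to order $\epsilon^3$}
This calculation does not use the skeleton expansion. By \Eq{2and3}, a small constant background $\phi_0$ changes the two-point function by $C\phi_0|x|^{-\Delta}$. In momentum space the same change is $-\phi_0\Gamma_3/\Gamma_2^2$. Here $\Gamma_2(p)$ is the inverse propagator, and $\Gamma_3(p,-p,0)$ the vertex with one leg at zero momentum. Comparing the two with the help of \Eq{FT} gives, at the fixed point,
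\begin{equation}\label{C-Y}
C^2=\frac{a(\Delta)}{a(\frac\Delta2)^2}\,Y,\qquad Y:=\frac{p^d\,\Gamma_3^2}{(4\pi)^h\,\Gamma_2^3}.
\end{equation}

Set $e=\epsilon/2$, $\alpha_0=g_0^2(4\pi)^{-h}p^{-2e}$ and $L_{\mu,\nu}=a(\mu)a(\nu)a(d-\mu-\nu)$. To two loops,
\begin{align}
\frac{\Gamma_2}{p^2}={}&1-\tfrac12T_2L_{1,1}\alpha_0-\tfrac12\left[T_2^2L_{1,1}L_{1+e,1}+T_2T_3J\right]\alpha_0^2,\\
\frac{\Gamma_3}{g_0}={}&1+T_3L_{2,1}\alpha_0+\Big[T_3^2(L_{2,1}L_{2+e,1}+2J_{\rm o})+\tfrac12T_5J_{\rm c}\nn\\
&\hspace{3.2cm}+\tfrac12T_2T_3L_{1,1}(2L_{2+e,1}+L_{2,1+e})\Big]\alpha_0^2 .
\end{align}
Here $J$ is the two-loop propagator integral with five lines. In $J_{\rm o}$ an outer line is squared, and in $J_{\rm c}$ the central one. The triangle rule \cite{CT} gives
\begin{equation}
J=\frac{2L_{1,1}(L_{2,1}-L_{2,e})}{d-4},\quad J_{\rm o}=\frac{L_{2,1}(2L_{2,1}-L_{2,1+e})}{d-3},\quad J_{\rm c}=\frac{2(J_{\rm o}-L_{2,1}L_{2,1+e})}{d-6}.
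\end{equation}
Let $N_e=2eL_{2,1}$ and $u_0=N_e\alpha_0$. Expanding in $e$, one finds $N_eY=u_0+y_1u_0^2+y_2u_0^3$, with
\begin{align}
y_1={}&\frac{T_3-\frac14T_2}e-\left(\tfrac16+\tfrac e9\right)T_2,\nn\\
y_2={}&\frac{(T_3-\frac14T_2)^2}{e^2}+\frac{\frac38T_3^2+\frac14T_5-\frac9{16}T_2T_3+\frac{35}{288}T_2^2}e\nn\\
&+\tfrac{13}{16}T_3^2+(\tfrac{23}{24}-\zeta_3)T_5-\tfrac{33}{32}T_2T_3+\tfrac{415}{1728}T_2^2 .
\end{align}
The poles are removed by $u_0=u+z_1u^2+z_2u^3$, where
\begin{equation}
z_1=-\frac{T_3-\frac14T_2}e,\qquad z_2=z_1^2-\frac{11T_2^2-66T_2T_3+108T_3^2+72T_5}{288\,e}.
\end{equation}
This reproduces the two-loop $\beta$-function of \cite{BKM}. The constant factor $N_e$ does not affect the RG functions of minimal subtraction. Expanding $a(\Delta)/[N_e\,a(\frac\Delta2)^2]$, we obtain
\begin{align}
C^2={}&u\Big\{1-\left(\tfrac16+\tfrac e9\right)T_2u+\left[\tfrac{13}{16}T_3^2+(\tfrac{23}{24}-\zeta_3)T_5-\tfrac{233}{288}T_2T_3+\tfrac{319}{1728}T_2^2\right]u^2\Big\}\nn\\
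&\times\left(1-\tfrac54e^2-\tfrac12e\gamma+\tfrac34\gamma^2\right)+\ca O(\epsilon^4).
\end{align}
Finally insert $e=(\frac14T_2-T_3)R+\dots$, $\gamma=T_2R/12$, and the inverse of $R(u)$,
\begin{equation}
u=R+\left[\tfrac{11}{36}T_2-\tfrac23T_3\right]R^2+\left[\tfrac{43}{144}T_3^2-\tfrac{167}{864}T_2T_3+\tfrac{49}{1728}T_2^2+(\tfrac{\zeta_3}2-\tfrac78)T_5\right]R^3+\dots
\end{equation}
The result is exactly the first line of \Eq{C-R}, for arbitrary $T_2$, $T_3$ and $T_5$.

\subsection{The line $\Delta=d/3$}
For $\kappa\to0$ at fixed $\gamma$, the full vertex becomes pointlike, with some strength $g$. Each star-triangle integration then gives a factor $\sigma=\pi^ha(d/3)^3$. In particular $C=g\sigma$.

Each skeleton contributes to $k(\Delta)$ the coefficient of its logarithmic divergence, divided by $-\kappa$. The tetrahedron, $K_{3,3}$ and the cube are reduced by one, three and five star-triangle integrations. Their coefficients are $S_d\sigma$, $S_d\sigma^3$ and $S_d\sigma^5$, and their weights $12n/|{\rm Aut}\,\G|$ are $1$, $\frac12$ and $1$. So $k(\Delta)=1$ becomes
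\begin{equation}
\kappa\,\bar c=-T_3C^2-\tfrac12T_5C^4-T_{71}C^6-\dots,\qquad \bar c:=\frac\sigma{S_d}=\frac{\Gamma(3-3\gamma)\,\Gamma(1-\gamma)^3}{2\,\Gamma(2-2\gamma)^3}.
\end{equation}
At $\kappa=0$ this predicts
\begin{equation}
c_0=\bar c=1+\tfrac32\gamma+\tfrac32\gamma^2+(2\zeta_3-1)\gamma^3+\dots,\qquad c_5=\tfrac12\bar c^2,\qquad c_{71}=\bar c^3 .
\end{equation}
All three agree with \Eq{cs}. In each case the last term tests the four-loop order.

\subsection{A non-linear relation}
Keep only the tetrahedron and $K_{3,3}$ in \Eq{Phi}. The equation $\partial_v\Phi=0$ then has the form $v=v_0(1-bT_5v^2)$. Expanding in $T_5$ gives $v=v_0+v_1+2v_1^2/v_0+\dots$, with $v_1=-bT_5v_0^3$. Hence
\begin{equation}
c_{55}=\frac{2c_5^2}{c_0}.
\end{equation}
\Eq{cs} satisfies this relation. The coefficient of $\kappa$ on the left depends on the four-loop term $T_5^2$ in the $\beta$-function, while the right-hand side only involves three loops. Thus our formula predicts this four-loop term, in agreement with \cite{Gracey}.

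\subsection{The Potts group factors}
The boundary $d_{\rm c}(Q)$ of the critical domain near $Q=10/3$ follows from the stationary value of $\epsilon$ as a function of $R$ in \Eq{kappa-R}. With the group factors of appendix \ref{a:flow} we find
\begin{equation}
6-d_{\rm c}=0.49257\,(Q-\tfrac{10}3)^2+1.4916\,(Q-\tfrac{10}3)^3+14.948\,(Q-\tfrac{10}3)^4+\dots
\end{equation}
This agrees with the series in \cite{WJ}, which rests on an independent calculation of the $\beta$-function. The last coefficient tests $K_4$, including $T_9$.

\section{Estimates in dimensions 3, 4 and 5}\label{s:num}
The series are asymptotic, and the following numbers are estimates only. We divide $C^2$ by its leading term and form Pad\'e approximants with a linear denominator.

For percolation and Lee-Yang we impose the exact values in $d=2$, namely $C=1.0220$ \cite{DV} and $C^2=-3.6531$ \cite{Cardy}. This gives a $[2/1]$ approximant at three loops, and a $[3/1]$ approximant at four loops. For the Ising model the expansion cannot be continued to $d=2$, so we use the unconstrained $[1/1]$ and $[2/1]$ approximants. Table \ref{t:C} shows the results. The change from three to four loops indicates the uncertainty. Other approximants can have poles in the range of interest, as does the constrained $[2/2]$ for Lee-Yang.

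\begin{table}[h]
\centering
\begin{tabular}{l|cc|cc|cc}
 & \multicolumn{2}{c|}{$d=5$} & \multicolumn{2}{c|}{$d=4$} & \multicolumn{2}{c}{$d=3$}\\
loops & 3 & 4 & 3 & 4 & 3 & 4\\ \hline
Ising clusters & 0.84 & 0.90 & -- & -- & -- & --\\
percolation & 0.63 & 0.66 & 0.89 & 0.98 & 1.01 & 1.12\\
Lee-Yang & 1.04 & 1.06 & 1.55 & 1.61 & 1.84 & 1.93
\end{tabular}
\caption{Pad\'e estimates for $|C|$.}
\label{t:C}
\end{table}

The Lee-Yang model in $d=3$ provides a test. Two, three and four loops give $|C|=1.65$, $1.84$ and $1.93$, to be compared with $1.9696(31)$ from the fuzzy sphere \cite{ACKTX}. For the Ising clusters in $d=5$ we predict $C=0.90(6)$, where the leading order alone gives $0.71$.

\section{Discussion and conclusion}\label{s:concl}
We have shown that the structure constant of a cubic theory is not independent of its exponents. Once $\eta$ is known as a function of the group factors, $C$ follows from the single integral \eq{master}. This extends the prediction of \cite{WJ} from one loop to four, for general $Q$. A direct calculation of the last order would require the finite parts of all three-loop vertex graphs.

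For the Ising model above four dimensions, $\eta$ vanishes identically. The information needed for $C$ sits in the dependence of $\eta$ on $T_2$, which the spins at $Q=2$ do not see. This is one way to understand how non-trivial clusters coexist with Gaussian spins. The value in $d=5$ should be within reach of cluster Monte Carlo simulations.

Each further order of the RG functions gives one more order of $C$, provided it is resolved into the invariants $t_\G$. In particular, the five-loop calculations \cite{BGKS,KP} should yield the term of order $\epsilon^5$ without new integrals. We have not carried this out. It would also be interesting to extend \Eq{master} to theories with several cubic couplings.

\appendix

\section{Potts group factors}\label{a:flow}
With the tensor \eq{d-def}, a cubic vacuum graph with $V$ vertices has the group factor
\begin{equation}
Q^{V/2}\sum_{\{\alpha\}}\prod_{\text{edges}}\Big(\delta_{\alpha\beta}-\frac1Q\Big)=F_\G(Q).
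\end{equation}
Expanding the product shows that $F_\G$ is the flow polynomial of $\G$. The theta graph has $F=(Q-1)(Q-2)$. Hence $T_2=Q-2$ and $t_\G=F_\G/[(Q-1)(Q-2)]$.

A rung of a ladder has eigenvalue $Q-2$ on the singlet and $Q-3$ on the vector. On the symmetric and antisymmetric tensors, of dimensions $Q(Q-3)/2$ and $(Q-1)(Q-2)/2$, its eigenvalue is $-1$. A closed ladder with $n$ rungs therefore has
\begin{equation}
F=(Q-2)^n+(Q-1)(Q-3)^n+(-1)^n\times\begin{cases}Q^2-3Q+1&\text{prism}\\-1&\text{M\"obius ladder.}\end{cases}
\end{equation}
This gives \Eq{T-Potts}, as well as $T_{91}$ (prism, $n=5$) and $T_{94}$ (M\"obius ladder, $n=5$).

The invariant $T_{99}$ belongs to the Petersen graph, for which $t_\G=(Q-3)(Q-4)(Q^2-5Q+10)$. The two remaining skeletons have two squares ($T_{92}=T_{96}=T_{98}$) and three squares ($T_{93}=T_{95}=T_{97}$). By deletion and contraction, a square equals $Q-4$ times a four-valent vertex, plus the two non-crossing pairings of its legs. This yields
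\begin{equation}
T_{92}=(Q-4)^2(Q^2-4Q+5)+4(Q-4)(Q-2)+2,\qquad T_{93}=(Q-4)(T_{71}+T_3^2)+T_3^2+T_5 .
\end{equation}
In terms of $y=Q-2$, the results are
\begin{gather}
T_{91}=y^4-4y^3+9y^2-9y+3,\qquad T_{94}=T_{91}+1,\nn\\
T_{93}=T_{91}-2T_3,\qquad T_{92}=T_{91}-3T_3,\qquad T_{99}=T_{91}-5T_3 .
\end{gather}

\section{The four-loop RG functions}\label{a:RG}
We use the functions $\beta(g)$ and $\gamma_\phi(g)$ in Eqs.~(3.1) and (3.2) of \cite{Gracey}. In the conventions of that paper $g^2=-u$, the fixed point is at $\epsilon=4\beta(g)/g$, and $\gamma=\gamma_\phi(g)$. Then $R=u+\sum_{n\ge2}R_nu^n$ and $\kappa=\sum_{n\ge1}\kappa_nu^n$, with
\begin{align}
R_2={}&\tfrac23T_3-\tfrac{11}{36}T_2,\nn\\
R_3={}&\tfrac{821}{5184}T_2^2-\tfrac{179}{288}T_2T_3+\tfrac{85}{144}T_3^2+(\tfrac78-\tfrac{\zeta_3}2)T_5,\nn\\
R_4={}&-\tfrac{761}{6912}T_2^3+(\tfrac{3107}{5184}+\tfrac{\zeta_3}{36})T_2^2T_3-(\tfrac{1859}{2592}+\tfrac{\zeta_3}3)T_2T_3^2+(2\zeta_3-\tfrac{113}{54})T_3^3\nn\\
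&+(\tfrac{49\zeta_3}{72}-\tfrac{\zeta_4}8-\tfrac{109}{108})T_2T_5+(\tfrac{319}{54}-\tfrac{38\zeta_3}9-\tfrac{\zeta_4}2)T_3T_5\nn\\
&+(\tfrac{26}9+\tfrac{2\zeta_3}3-\tfrac{10\zeta_5}3)T_{71}+(\tfrac{5\zeta_3}3+\tfrac{3\zeta_4}2-\tfrac{26}9)T_{72},
\end{align}
and
\begin{align}
\kappa_1={}&-T_3,\qquad\kappa_2=\tfrac7{24}T_2T_3-\tfrac34T_3^2-\tfrac12T_5,\nn\\
\kappa_3={}&-\tfrac{119}{864}T_2^2T_3+\tfrac{11}{24}T_2T_3^2+\tfrac9{16}T_3^3+\tfrac{11}{48}T_2T_5+(\tfrac{5\zeta_3}2-\tfrac{71}{24})T_3T_5-T_7,\nn\\
\kappa_4={}&(\tfrac{36961}{373248}-\tfrac{\zeta_3}{216})T_2^3T_3+(\tfrac{\zeta_3}{24}-\tfrac{15713}{31104})T_2^2T_3^2-\tfrac{163}{2592}T_2T_3^3+(\tfrac{773}{192}-\tfrac{5\zeta_3}2)T_3^4\nn\\
&-\tfrac{449}{3456}T_2^2T_5+(\tfrac{475}{216}-\tfrac{31\zeta_3}{12}+\tfrac{7\zeta_4}8)T_2T_3T_5+(\tfrac{401\zeta_3}{36}-\tfrac{5\zeta_4}2-\tfrac{1957}{216})T_3^2T_5\nn\\
&+(\tfrac{7\zeta_3}4-\tfrac{85}{48})T_5^2+\tfrac58T_2T_{71}+\tfrac18(23\zeta_3-9\zeta_4-5)T_2T_{72}\nn\\
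&+(20\zeta_5-\tfrac{22\zeta_3}3-\tfrac{187}{18})T_3T_{71}+(\tfrac{187}{18}-\tfrac{49\zeta_3}6+3\zeta_4)T_3T_{72}-T_9 .
\end{align}
The combinations $T_7$ and $T_9$ are defined in \Eq{T79}. Substituting
\begin{equation}
u=R-R_2R^2+(2R_2^2-R_3)R^3+(5R_2R_3-5R_2^3-R_4)R^4+\dots
\end{equation}
into $\kappa(u)$ gives \Eq{Kn}.

\newpage
\tableofcontents

\end{document}
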